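\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A differentially algebraic entire function with dense derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A16, 30K20; Secondary 34M15, 33E05}
\keywords{Hypercyclic functions, MacLane's operator, algebraic differential equations, theta functions, Gaussian primes}

\begin{document}

\begin{abstract}
We give a closed formula, in terms of a Jacobi theta function, for an entire function of exponential type one whose derivatives are dense in the space of entire functions. It satisfies an algebraic differential equation. Thus MacLane's universal functions, unlike Birkhoff's, need not be hypertranscendental.
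\end{abstract}

\maketitle

\section{Introduction}

Let $H(\C)$ be the space of entire functions with the topology of locally uniform convergence. A function $f$ is \emph{hypercyclic} for an operator $T$ on $H(\C)$ if its orbit $\{T^nf\}_{n\ge0}$ is dense. Birkhoff \cite{Bi} found such functions for the translations and MacLane \cite{Ma} for the differentiation operator $D$. Godefroy and Shapiro \cite{GoS} did so for every convolution operator $\Phi(D)$ with $\Phi$ a non-constant entire function of exponential type.

Hypercyclic functions for $D$ form a residual set \cite{GeS}, but they are hard to exhibit. All the examples we know of come from Baire's theorem or from a series or product whose terms are fitted to a dense list of targets; see for instance \cite{Ma,BR,CHW}. These methods are flexible enough to determine the slowest possible growth.

\begin{theorem}[Grosse-Erdmann \cite{GE}, Shkarin \cite{Sh}]\label{T:growth}
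Let $M_f(r)=\max_{|z|=r}|f(z)|$.
\begin{enumerate}
\item[(a)] If $\varphi(r)\to\infty$, then some hypercyclic function $f$ for $D$ satisfies $M_f(r)\le\varphi(r)e^r/\sqrt r$ for all large $r$.
\item[(b)] No hypercyclic function for $D$ satisfies $M_f(r)=O(e^r/\sqrt r)$.
\end{enumerate}
\end{theorem}

They do not tell us whether such a function can be specified by a differential equation. Recall that $f$ is \emph{differentially algebraic} if $P(z,f,f',\dots,f^{(d)})=0$ for some non-zero polynomial $P$, and \emph{hypertranscendental} otherwise. Birkhoff's functions are all hypertranscendental, because the translates of a differentially algebraic function satisfy one fixed equation. The Riemann zeta function, the classical explicit example of universality under translations \cite{Vo}, is hypertranscendental too \cite{Os}. This argument fails for $D$, since the equation satisfied by $f^{(n)}$ changes with $n$.

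\begin{question}\label{Q:1}
\emph{Can a differentially algebraic entire function be hypercyclic for $D$?}
\end{question}

This is a question of the kind collected by Rubel in \cite{Ru2,Ru3}; we claim no priority for asking it, and we know of no earlier answer. The closest results are the universal differential equations of Rubel \cite{Ru1}, Boshernitzan \cite{Bos}, and Bournez and Pouly \cite{BP}. There the solutions of one equation approximate all continuous functions of a real variable, and the solution depends on the target. In Question~\ref{Q:1} a single solution must serve for all targets.

We answer the question affirmatively by an example with no free parameter. Put
\[
\theta(v)=\sum_{j\in\Z}e^{-\pi j^2+2\pi ijv},\qquad
G(v)=e^{\frac{\pi}{2}v^2-4\pi iv-4\pi}\left(\frac{\theta\big(\frac{v-1-2i}{6}\big)}{\theta(0)}\right)^{36}.
\]
Since $\theta$ is even and has period one, there is an entire function $\Theta$ with $\Theta(2\cos2\pi w)=\theta(w)$. Define entire functions $F$ and $f$ by
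\begin{equation}\label{eq:f}
F(v)=\Theta(G(v))=\theta\Big(\frac1{2\pi}\arccos\frac{G(v)}2\Big),
\qquad
f\Big(\frac{\pi v^4}{16}\Big)=\frac14\sum_{k=0}^3F(i^kv).
\end{equation}
The last sum is a power series in $v^4$, so $f$ is well defined.

\begin{theorem}\label{T:main}
The function $f$ in \eqref{eq:f} has the following properties.
\begin{enumerate}
\item[(a)] The sequence $(f^{(n)})_{n\ge0}$ is dense in $H(\C)$.
\item[(b)] It satisfies an algebraic differential equation of order at most $24$.
\item[(c)] There is a constant $C$ such that $|f(z)|\le Ce^{|z|}$ for all $z\in\C$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{T:growth}(b), the exponential type of $f$ is the least possible. We deduce Theorem~\ref{T:main}(a) from the next two theorems. The first shows that certain derivatives of $f$ are close to exponential sums indexed by the lattice points on a circle. Let
\[
\Lambda=1+2i+6\Z[i],\qquad \Lambda_N=\{\lambda\in\Lambda:\ |\lambda|^2=N\},\qquad
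\omega(\lambda)=(\bar\lambda/\lambda)^2 .
\]

\begin{theorem}\label{T:asymp}
Let $(N_\nu)$, $(M_\nu)$ and $(n_\nu)$ be sequences of positive integers with $N_\nu\to\infty$. Assume that
\begin{enumerate}
\item[(i)] the sets $\Lambda_{N_\nu}$ are non-empty and have bounded cardinality;
\item[(ii)] no $\lambda\in\Lambda$ satisfies $0<\big||\lambda|^2-N_\nu\big|<M_\nu$, and $M_\nu^2/\log N_\nu\to\infty$;
\item[(iii)] the sequence $n_\nu-\pi N_\nu^2/16$ is bounded.
\end{enumerate}
Then, locally uniformly in $z$,
\[
f^{(n_\nu)}(z)-\kappa\sum_{\lambda\in\Lambda_{N_\nu}}\omega(\lambda)^{n_\nu}e^{\omega(\lambda)z}\longrightarrow0,
\qquad \kappa=\frac1{2\sqrt3}\sum_{j\in\Z}(-1)^je^{-4\pi j^2/3}>0 .
\]
\end{theorem}

Factorization in $\Z[i]$ turns the Taylor coefficients of these sums into trigonometric products. For integers $1\le k\le m$ with $k$ odd, and for $\varphi,\beta\in\R^m$, put
\begin{equation}\label{eq:E}
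\begin{aligned}
W_{k,m}(t_1,\dots,t_m)&=2^{m-1}\Big(\prod_{j\le k}\cos t_j+i\prod_{j\le k}\sin t_j\Big)\prod_{k<j\le m}\cos t_j,\\
E^{k,m}_{\varphi,\beta}(z)&=\sum_{l=0}^\infty W_{k,m}(\varphi+l\beta)\,\frac{z^l}{l!}.
\end{aligned}
\end{equation}

\begin{theorem}\label{T:dense}
The set $\mathcal E$ of all the functions $E^{k,m}_{\varphi,\beta}$ is dense in $H(\C)$.
\end{theorem}

\begin{remark}
The set $\Lambda$ is chosen so that it is not symmetric under conjugation, even up to units. With $\Z[i]$ in its place the sums in Theorem~\ref{T:asymp} would have real Taylor coefficients, and so could not be dense.
\end{remark}

Once one example is available, we may ask which other operators have such examples and whether the differential equation can be linear.

\begin{theorem}\label{T:conv}
Let $\Phi$ be a non-constant entire function of exponential type.
\begin{enumerate}
\item[(a)] If $\Phi(z)=(az+b)^k$, then there is a dense $\Phi(D)$-invariant subspace of $H(\C)$ whose non-zero elements are all differentially algebraic and hypercyclic for $\Phi(D)$.
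\item[(b)] If $\Phi(z)=ce^{az}$, then every hypercyclic function for $\Phi(D)$ is hypertranscendental.
\item[(c)] For any $\Phi$, no hypercyclic function for $\Phi(D)$ is annihilated by a non-zero linear differential operator with polynomial coefficients.
\end{enumerate}
\end{theorem}

Part (b) is folklore and is included for comparison. For the symbols not covered by (a) or (b) we do not know whether a differentially algebraic hypercyclic function exists.

Section~\ref{S:asymp} proves Theorem~\ref{T:asymp} by the saddle point method, as in Hayman \cite{Ha}. Section~\ref{S:main} proves Theorems~\ref{T:dense} and~\ref{T:main}. Steering the phases of a product over primes by Kronecker's theorem, as we do there, is an idea of Bohr that also underlies \cite{Vo}. Theorem~\ref{T:conv} is proved in Section~\ref{S:conv}.

\subsection{Notation and preliminaries}
The letter $C$ denotes a positive constant that may change from line to line. A function $u$ is differentially algebraic exactly when the field $\C(z,u,u',\dots)$ has finite transcendence degree over $\C$. Hence this class is closed under sums, products, differentiation and affine changes of variable.

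Poisson's formula gives $\sum_je^{-\pi(j+v)^2}=\theta(v)$. We use this together with the classical identities
\begin{equation}\label{eq:theta}
\theta(v+1)=\theta(v),\qquad \theta(v+i)=e^{\pi-2\pi iv}\theta(v),\qquad \theta(iv)=e^{\pi v^2}\theta(v).
\end{equation}
In particular,
\begin{equation}\label{eq:Theta}
\Theta(2\cosh s)=\sum_{j\in\Z}e^{-\pi j^2+js}=e^{s^2/4\pi}\,\theta\Big(\frac s{2\pi}\Big)\qquad(s\in\C).
\end{equation}
We also need two results on primes.

\begin{theorem}[Hecke \cite{He}]\label{T:Hecke}
Let $a\in\Z[i]$ be coprime to $6$ and let $I$ be a non-empty open arc of the unit circle. There are infinitely many $\varpi\in\Z[i]$ such that $|\varpi|^2$ is a rational prime, $\varpi\equiv a\pmod 6$ and $\varpi/|\varpi|\in I$.
\end{theorem}

\begin{theorem}[Linnik \cite{Li}]\label{T:Linnik}
There is an absolute constant $L_0$ such that each reduced residue class modulo $Q\ge2$ contains a prime $p\le Q^{L_0}$.
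\end{theorem}

\section{Proof of Theorem~\ref{T:asymp}}\label{S:asymp}

The function $|G(v)|e^{-\pi|v|^2/2}$ is doubly periodic and attains its maximum exactly on $\Lambda$. Composition with $\Theta$ roughly squares $\log|G|$, which turns these maxima into sharp peaks of $F$. Three lemmas make this precise. Write $d(v)=\operatorname{dist}(v,\Lambda)$, so that $d(v)\le3\sqrt2$, and put
\[
g(v)=e^{\pi v^2/2}\,\theta(v)/\theta(0).
\]

\begin{lemma}\label{L:G}
We have $g(v)=1+O(v^4)$ as $v\to0$, and
\begin{equation}\label{eq:Gloc}
G(\lambda+\delta)=e^{\pi|\lambda|^2/2+\pi\bar\lambda\delta}\,g(\delta/6)^{36}\qquad(\lambda\in\Lambda,\ \delta\in\C).
\end{equation}
Moreover, there is $\gamma>0$ such that $|G(v)|\le e^{\pi|v|^2/2-\gamma d(v)^2}$ for all $v\in\C$.
\end{lemma}

\begin{proof}
By \eqref{eq:theta} we have $g(iv)=g(v)$. As $g(0)=1$, this gives the first assertion. Also by \eqref{eq:theta},
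\[
g(v+\mu)=\pm e^{\pi|\mu|^2/2+\pi\bar\mu v}g(v)\qquad(\mu\in\Z[i]).
\]
With $b=1+2i$, the definition of $G$ can be written as
\[
G(v)=e^{\pi\bar bv-\pi|b|^2/2}\,g\big((v-b)/6\big)^{36}.
\]
For $\lambda=b+6\mu$ we obtain
\[
G(\lambda+\delta)=\exp\Big(\frac\pi2|b|^2+6\pi\bar b\mu+18\pi|\mu|^2+\pi\bar\lambda\delta\Big)\,g(\delta/6)^{36}.
\]
The exponent differs from the one in \eqref{eq:Gloc} by $6\pi i\im(\bar b\mu)\in2\pi i\Z$. This proves \eqref{eq:Gloc}.

Now let $\rho(v)=|g(v)|e^{-\pi|v|^2/2}$. For $v=x+iy$,
\[
\theta(0)\rho(v)=\Big|\sum_je^{-\pi(j+y)^2}e^{2\pi ijx}\Big|\le\theta(y)\le\theta(0).
\]
The first inequality is strict unless $x\in\Z$, and the second unless $y\in\Z$. Thus $\rho$ is $\Z[i]$-periodic and $\rho<1$ off $\Z[i]$. Near the origin, $\log\rho(v)=-\pi|v|^2/2+O(|v|^4)$. By compactness there is $\gamma>0$ with $\rho(v)\le e^{-\gamma\operatorname{dist}(v,\Z[i])^2}$ for all $v$. Finally, \eqref{eq:Gloc} gives $|G(v)|e^{-\pi|v|^2/2}=\rho((v-b)/6)^{36}\le e^{-\gamma d(v)^2}$.
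\end{proof}

\begin{lemma}\label{L:upper}
For all $v\in\C$,
\[
|F(v)|\le C\exp\Big(\frac\pi{16}|v|^4-\frac\gamma4|v|^2d(v)^2\Big).
\]
\end{lemma}

\begin{proof}
Let $t\ge0$ and $|w|\le e^t$. Write $w=2\cosh s$ with $\sigma=\re s\ge0$. Then $e^\sigma\le1+e^t$, so $\sigma\le t+e^{-t}$ and $\sigma^2\le t^2+2$. By \eqref{eq:Theta},
\[
|\Theta(w)|\le\sum_je^{-\pi j^2+j\sigma}\le\theta(0)e^{\sigma^2/4\pi}\le Ce^{t^2/4\pi}.
\]
For large $|v|$, Lemma~\ref{L:G} allows us to take $w=G(v)$ and $t=\pi|v|^2/2-\gamma d(v)^2$. Since $d$ is bounded, the estimate follows for such $v$, and then for all $v$ after enlarging $C$.
\end{proof}

\begin{lemma}\label{L:local}
Let $r=\pi N^2/16$ and $K(x)=e^{-3\pi x^2/8}\,\theta(\frac14+\frac{ix}2)$. As $N\to\infty$,
\[
e^{-r-4irx/N}F(\lambda e^{ix/N})=K(x)+O(1/N),
\]
uniformly for $\lambda\in\Lambda_N$ and for $x$ in a bounded subset of $\R$. Moreover, $K$ is integrable and $\int_\R K=4\sqrt2\,\kappa>0$.
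\end{lemma}

\begin{proof}
Put $v=\lambda e^{ix/N}$ and $\delta=v-\lambda$, so that $\delta=O(N^{-1/2})$. By Lemma~\ref{L:G},
\[
G(v)=e^{s_0}\big(1+O(N^{-2})\big),\qquad s_0=\pi N\big(e^{ix/N}-\tfrac12\big).
\]
Hence $|G(v)|\ge e^N$ for large $N$, and the larger root of $\zeta+\zeta^{-1}=G(v)$ is $\zeta=G(v)(1+O(e^{-2N}))$. We can therefore write $G(v)=2\cosh s$ with $s=s_0+O(N^{-2})$. Since $s_0=O(N)$,
\begin{align*}
\frac{s^2}{4\pi}&=r\big(2e^{ix/N}-1\big)^2+O(1/N)=r+\frac{4irx}N-\frac{3\pi x^2}8+O(1/N),\\
\frac s{2\pi}&=\frac N4+\frac{ix}2+O(1/N).
\end{align*}
Each $\lambda\in\Lambda$ has odd real part and even imaginary part, so $N\equiv1\pmod4$. The first assertion now follows from \eqref{eq:Theta} and the periodicity of $\theta$.

For the second, integrate $K(x)=\sum_ji^je^{-\pi j^2}e^{-3\pi x^2/8-\pi jx}$ term by term. The $j$th term has $L^1$-norm $\sqrt{8/3}\,e^{-\pi j^2/3}$, so this is legitimate, and
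\[
\int_\R K=\sqrt{\frac83}\sum_ji^je^{-\pi j^2/3}=\sqrt{\frac83}\,\big(1-2e^{-4\pi/3}+2e^{-16\pi/3}-\cdots\big).
\]
This number equals $4\sqrt2\,\kappa$ and is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:asymp}]
We drop the index $\nu$, put $r=\pi N^2/16$, and let $z$ range over a fixed compact set. Apply Cauchy's formula for $f^{(n)}(z)$ on the circle $re^{4i\psi}$, $0\le\psi\le2\pi$, which is traversed four times. By \eqref{eq:f},
\[
f(re^{4i\psi})=\frac14\sum_{k=0}^3F(i^k\sqrt Ne^{i\psi}).
\]
The other factors of the integrand have period $\pi/2$ in $\psi$, so these four terms contribute equally. Hence
\begin{equation}\label{eq:Cauchy}
f^{(n)}(z)=A\int_0^{2\pi}Ne^{-r}F(\sqrt Ne^{i\psi})\,e^{-4in\psi}B(z,\psi)\,d\psi,
\end{equation}
where
\[
A=\frac{n!\,e^r}{2\pi Nr^n},\qquad B(z,\psi)=\Big(1-\frac{ze^{-4i\psi}}r\Big)^{-n-1}.
\]
By (iii) and Stirling's formula, $n!\,e^rr^{-n}\sim\sqrt{2\pi r}=\pi N/\sqrt8$, so $A\to1/(4\sqrt2)$. Also by (iii), $B(z,\psi)-\exp(ze^{-4i\psi})\to0$ uniformly. In particular $B$ is uniformly bounded.

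For $\lambda\in\Lambda_N$ consider the arc $I_\lambda=\{\lambda e^{ix/N}:|x|\le\sqrt N\}$. Its points are within distance $1$ of $\lambda$, while distinct points of $\Lambda$ are at least $6$ apart. So these arcs are disjoint. We split the integral in \eqref{eq:Cauchy} accordingly.

\smallskip
\emph{The arcs $I_\lambda$.} Since $e^{-4i\arg\lambda}=\omega(\lambda)$, the arc $I_\lambda$ contributes
\[
\omega(\lambda)^n\int_{-\sqrt N}^{\sqrt N}e^{-r}F(\lambda e^{ix/N})\,e^{-4inx/N}B\Big(z,\arg\lambda+\frac xN\Big)\,dx .
\]
On this arc $d(v)=|v-\lambda|\ge2|x|/(\pi\sqrt N)$. By Lemma~\ref{L:upper} the integrand is therefore bounded by $Ce^{-\gamma x^2/\pi^2}$. By Lemma~\ref{L:local} and (iii), it equals $K(x)e^{\omega(\lambda)z}+o(1)$ for bounded $x$, uniformly in $\lambda$ and $z$. So the contribution is
\[
4\sqrt2\,\kappa\,\omega(\lambda)^ne^{\omega(\lambda)z}+o(1).
\]
By (i), the sum of these errors tends to zero.

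\smallskip
\emph{The rest of the circle.} Let $v$ satisfy $|v|^2=N$ and lie on none of the arcs, and let $\lambda\in\Lambda$ be nearest to $v$. If $\lambda\in\Lambda_N$, then $v\notin I_\lambda$ gives $d(v)\ge2/\pi$. Otherwise $|\lambda|\le2\sqrt N$ for large $N$, and (ii) gives
\[
d(v)\ge\frac{\big||\lambda|^2-N\big|}{|\lambda|+\sqrt N}\ge\frac M{3\sqrt N}.
\]
By Lemma~\ref{L:upper}, this part of the integral has modulus at most
\[
CN\big(e^{-\gamma N/\pi^2}+e^{-\gamma M^2/36}\big),
\]
which tends to zero by (ii). Multiplying the two parts by $A$ gives the theorem.
\end{proof}

\section{Proofs of Theorem~\ref{T:dense} and Theorem~\ref{T:main}}\label{S:main}

\begin{proof}[Proof of Theorem~\ref{T:dense}]
We identify $u\in H(\C)$ with the sequence $(u^{(l)}(0))_{l\ge0}$ and, in this proof, multiply sequences termwise. Call a sequence $y$ \emph{moderate} if $|y_l|\le C^{l+1}$ for some $C$ and all $l$. Say that $y^{(\nu)}\to y$ \emph{moderately} if the convergence holds termwise and one constant $C$ serves for all $\nu$. Multiplication by a moderate sequence is continuous on $H(\C)$. If $y^{(\nu)}\to y$ moderately, then dominated convergence shows that $y^{(\nu)}\to y$ in $H(\C)$, and also that $y^{(\nu)}u\to yu$ for each $u\in H(\C)$.

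Let $\mathcal M$ be the set of real moderate sequences $y$ with $y\overline{\mathcal E}\subset\overline{\mathcal E}$. By the above, $\mathcal M$ is closed under products and moderate limits. Call a real polynomial \emph{split} if all its zeros are real. We use the following observation.
\begin{quote}
$(\ast)$ Any real values at $0,1,\dots,L$ are taken by a split polynomial of degree $L+1$.
\end{quote}
Indeed, let $P$ be the interpolating polynomial of degree at most $L$. For large $t$, the polynomial $P(X)+t\prod_{l=0}^L(X-l)$ alternates in sign at $-\frac12,\frac12,\dots,L+\frac12$, and so is split.

\smallskip
\emph{Step 1: $\mathcal M$ contains every finitely supported real sequence.} For real $\varphi$ and $\beta$, multiplication by $(2\cos(\varphi+l\beta))_l$ maps $\mathcal E$ into itself, as it only raises $m$ by one in \eqref{eq:E}. So this sequence is in $\mathcal M$. Taking $\beta=0$ and forming products, we get all real constants. Hence $\mathcal M$ contains $(\varepsilon^{-1}\sin\varepsilon(l-a))_l$ for $a\in\R$ and $\varepsilon>0$, and also its moderate limit $(l-a)_l$ as $\varepsilon\to0$. Thus $(Q(l))_l\in\mathcal M$ for every split polynomial $Q$.

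Fix $L$ and put $e_l=\prod_{j>L}(1-l^2/j^2)$. The partial products are split polynomials in $l$, and their moduli are at most $\prod_{j\ge1}(1+l^2/j^2)\le e^{\pi l}$. Therefore $(e_l)_l\in\mathcal M$. Since $e_l\ne0$ exactly when $l\le L$, it follows from $(\ast)$ that every real sequence supported in $\{0,\dots,L\}$ has the form $(e_lQ(l))_l$ with $Q$ split.

\smallskip
\emph{Step 2: if $Q$ is split and of even degree, then $(1+iQ(l))_l\in\overline{\mathcal E}$.} Write $Q(X)=t\prod_{j=1}^{k-1}(X-a_j)$ with $k$ odd. In \eqref{eq:E} take $m=k$ and
\[
\beta_j=\varepsilon,\quad\varphi_j=-\varepsilon a_j\quad(j<k),\qquad\beta_k=0,\quad\varphi_k=\arctan(t\varepsilon^{1-k}).
\]
Divide the resulting sequence by the real constant $2^{k-1}\cos\varphi_k$. By Step 1, the sequence with terms
\[
\prod_{j<k}\cos\varepsilon(l-a_j)+it\prod_{j<k}\frac{\sin\varepsilon(l-a_j)}\varepsilon
\]
lies in $\overline{\mathcal E}$. It tends moderately to $(1+iQ(l))_l$ as $\varepsilon\to0$.

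\smallskip
\emph{Step 3: conclusion.} Let $L$ be odd and let $c_0,\dots,c_L\in\C$ have non-zero real parts. By $(\ast)$ there is a split $Q$ of degree $L+1$ with $Q(l)=\im c_l/\re c_l$ for $l\le L$. Multiply $(1+iQ(l))_l$ by $(\re c_0,\dots,\re c_L,0,0,\dots)$. Steps 1 and 2 show that $\sum_{l\le L}c_lz^l/l!\in\overline{\mathcal E}$. Such polynomials are dense in $H(\C)$.
\end{proof}

To apply Theorem~\ref{T:asymp} we need circles that carry prescribed lattice points and are far from all other points of $\Lambda$. The next lemma isolates the circle. It adapts the standard way of producing gaps between sums of two squares by congruences; compare Richards \cite{Ri}.

\begin{lemma}\label{L:gap}
Let $M>1$ be odd and squarefree. There is a prime $p\equiv7\pmod8$ with $\log p\le CM\log M$, where $C$ is absolute, such that none of the integers $Mp^2+h$ with $0<|h|<M$ is a sum of two squares.
\end{lemma}

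\begin{proof}
Fix a prime $\ell_0$ with $2M<\ell_0<4M$, and let $0<|h|<M$. Since $M$ is squarefree and does not divide $h$, some prime $\ell\mid M$ does not divide $h$. Write $-hM=\ell a$. The numbers $4|a|$, $\ell$ and $\ell_0$ are pairwise coprime.

Consider primes $q\equiv-1\pmod{4|a|}$ other than $\ell$. By quadratic reciprocity, the Legendre symbol $(\frac aq)$ has the same value for all of them, and $(\frac\ell q)=(-1)^{(\ell-1)/2}(\frac q\ell)$. So we can prescribe a non-zero class for $q$ modulo $\ell$ that forces $(\frac{-hM}q)=1$. We also require $q\equiv h\pmod{\ell_0}$. These conditions define a reduced class modulo $4|h|M\ell_0<16M^3$. Theorem~\ref{T:Linnik} now gives a prime $q_h\le(16M^3)^{L_0}$ with
\[
q_h\equiv3\pmod4,\qquad\Big(\frac{-hM}{q_h}\Big)=1,\qquad q_h\equiv h\pmod{\ell_0}.
\]
The last condition makes the primes $q_h$ pairwise distinct.

By Hensel's lemma there is an integer $x_h$, coprime to $q_h$, such that $Mx_h^2+h\equiv q_h\pmod{q_h^2}$. The conditions $p\equiv7\pmod8$ and $p\equiv x_h\pmod{q_h^2}$ for all $h$ define a reduced class modulo $8\prod_hq_h^2$. The logarithm of this modulus is $O(M\log M)$, so by Theorem~\ref{T:Linnik} the class contains a prime $p$ of the required size. For each $h$, the prime $q_h\equiv3\pmod4$ divides $Mp^2+h$ exactly once. Hence $Mp^2+h$ is not a sum of two squares.
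\end{proof}

\begin{lemma}\label{L:sum}
Let $1\le k\le m$ with $k$ odd. Let $\varpi_1,\dots,\varpi_m\in\Z[i]$ have distinct prime norms $|\varpi_j|^2$, and suppose that
\begin{equation}\label{eq:classes}
\varpi_j\equiv1+2i\pmod6\quad(j\le k),\qquad\varpi_j\equiv1\pmod6\quad(j>k).
\end{equation}
Write $\omega(\varpi_j)=e^{i\beta_j}$ with $\beta\in\R^m$. Let $p\equiv7\pmod8$ be prime and let $N=p^2\prod_j|\varpi_j|^2$. Then $\Lambda_N$ has $2^{m-1}$ elements, and for each integer $n$
\[
\sum_{\lambda\in\Lambda_N}\omega(\lambda)^ne^{\omega(\lambda)z}=E^{k,m}_{n\beta,\beta}(z).
\]
\end{lemma}

\begin{proof}
Write $\varpi^{[1]}=\varpi$ and $\varpi^{[-1]}=\bar\varpi$. The norms $|\varpi_j|^2$ are odd and $p$ is inert in $\Z[i]$. So each Gaussian integer of norm $N$ has a unique expression
\[
\lambda=u\,p\prod_{j=1}^m\varpi_j^{[\epsilon_j]},\qquad u\in\{\pm1,\pm i\},\quad\epsilon\in\{\pm1\}^m,
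\]
and then $\omega(\lambda)=\exp(i\sum_j\epsilon_j\beta_j)$.

Let $\Gamma$ be the quotient of $(\Z[i]/6\Z[i])^\times$ by the four units, which are distinct modulo $6$. Let $\alpha\in\Gamma$ be the class of $1+2i$. Modulo $6$,
\[
(1+2i)(1-2i)\equiv-1,\qquad(1+2i)^2\equiv3+4i,\qquad(1+2i)^4\equiv-1,\qquad p\equiv\pm1 .
\]
Thus $\alpha$ has order $4$, and $\lambda$ has class $\alpha^S$ with $S=\epsilon_1+\dots+\epsilon_k$. For a given $\epsilon$, exactly one choice of $u$ puts $\lambda$ in $\Lambda$ if $S\equiv1\pmod4$, and none does otherwise. Since $S$ is odd, the number of such choices is $\frac12(1+i^{S-1})$.

Now $\sum_{\epsilon=\pm1}e^{i\epsilon t}=2\cos t$, $\sum_{\epsilon=\pm1}i^\epsilon e^{i\epsilon t}=-2\sin t$ and $i^{-1}(-1)^k=i$. Hence, for every integer $l$,
\[
\sum_{\lambda\in\Lambda_N}\omega(\lambda)^l=\frac12\sum_{\epsilon\in\{\pm1\}^m}(1+i^{S-1})\prod_{j=1}^me^{i\epsilon_jl\beta_j}=W_{k,m}(l\beta).
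\]
The case $l=0$ gives the cardinality of $\Lambda_N$. The cases $l=n,n+1,\dots$ give the stated identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
(a) Let $\mathcal O$ be the closure of $\{f^{(n)}:n\ge0\}$. By Theorem~\ref{T:dense}, and since $\kappa\ne0$, it is enough to prove that $\kappa\mathcal E\subset\mathcal O$. Fix $k$ and $m$, and omit them from the notation. The map $(\varphi,\beta)\mapsto E_{\varphi,\beta}$ is continuous and $2\pi$-periodic in each variable. So we need only show that $\kappa E_{\varphi,\beta}\in\mathcal O$ for all $\varphi$ when $\beta_1,\dots,\beta_m,2\pi$ are linearly independent over $\mathbb Q$.

Fix such a $\beta$. By Theorem~\ref{T:Hecke}, for each $\nu\ge1$ we can choose $\varpi_{1,\nu},\dots,\varpi_{m,\nu}$ satisfying \eqref{eq:classes}, with distinct prime norms larger than $\nu$, so that
\[
\omega(\varpi_{j,\nu})=e^{i\beta_j^{(\nu)}}\qquad\text{and}\qquad\beta^{(\nu)}\to\beta .
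\]
Put $M_\nu=\prod_j|\varpi_{j,\nu}|^2$. Let $p_\nu$ be the prime given by Lemma~\ref{L:gap} for $M_\nu$, and set
\[
N_\nu=M_\nu p_\nu^2,\qquad n_\nu=\lceil\pi N_\nu^2/16\rceil .
\]
Then $M_\nu\to\infty$ and $\log N_\nu=O(M_\nu\log M_\nu)$. So Lemma~\ref{L:gap} gives condition (ii) of Theorem~\ref{T:asymp}, and Lemma~\ref{L:sum} gives condition (i). After passing to a subsequence, we may assume that $n_\nu\beta^{(\nu)}$ converges modulo $2\pi\Z^m$ to some $\varphi^*$.

For each fixed integer $t\ge0$, the sequence $(n_\nu+t)$ satisfies condition (iii). By Theorem~\ref{T:asymp} and Lemma~\ref{L:sum},
\[
f^{(n_\nu+t)}=\kappa E_{(n_\nu+t)\beta^{(\nu)},\,\beta^{(\nu)}}+o(1)\longrightarrow\kappa E_{\varphi^*+t\beta,\,\beta}\qquad\text{in }H(\C).
\]
By Kronecker's theorem, the points $\varphi^*+t\beta$ with $t\ge0$ are dense modulo $2\pi\Z^m$. Therefore $\kappa E_{\varphi,\beta}\in\mathcal O$ for every $\varphi$.

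\smallskip
(b) We use the transcendence degree argument for compositions, which goes back to Ostrowski \cite{Os}. Let $y$ be $\theta$ or $G$. By \eqref{eq:theta}, $(y'/y)'$ is a non-constant elliptic function, so it and its derivative are algebraically dependent over $\C$. It follows that $y'''$ is algebraic over $\C(y,y',y'')$.

On a suitable small disc, let $v_0,\dots,v_3$ be the four branches of $(16z/\pi)^{1/4}$, and choose holomorphic functions $w_k$ with $2\cos2\pi w_k=G(v_k)$. These functions are non-constant, and $f=\frac14\sum_k\theta(w_k)$. Let $\mathcal K$ be the field of meromorphic functions on the disc that are algebraic over
\[
\C\big(z,\ G^{(j)}(v_k),\ \theta^{(j)}(w_k):\ 0\le j\le2,\ 0\le k\le3\big).
\]
Its transcendence degree over $\C(z)$ is at most $24$. It contains $v_k'$, $G'''(v_k)$ and $\theta'''(w_k)$. It also contains $w_k'$, because
\[
4\pi^2\big(4-G(v_k)^2\big)(w_k')^2=\big(G'(v_k)\,v_k'\big)^2 .
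\]
By the chain rule, the derivatives of all the generators lie in $\mathcal K$, so $\mathcal K$ is closed under differentiation. Since $f\in\mathcal K$, the functions $f,f',\dots,f^{(24)}$ are algebraically dependent over $\C(z)$. By the identity theorem, the resulting equation holds on all of $\C$.

\smallskip
(c) This follows from \eqref{eq:f} and Lemma~\ref{L:upper}.
\end{proof}

\section{Proof of Theorem~\ref{T:conv}}\label{S:conv}

\begin{proof}
(a) We follow the argument of Herrero \cite{Her} and Bourdon \cite{Bou}. Let $f$ be as in \eqref{eq:f} and let $V=\{P(D)f:P\in\C[z]\}$. This subspace is dense and $D$-invariant, and its elements are differentially algebraic. If $P\ne0$, then $P(D)$ commutes with $D$ and its range contains all polynomials. Hence $P(D)f$ is hypercyclic for $D$. It is then hypercyclic for $D^k$, since an operator and its positive powers have the same hypercyclic vectors \cite{An}.

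As $\Phi$ is non-constant, $a\ne0$. The isomorphism $S$ of $H(\C)$ given by $Su(z)=e^{-bz/a}u(z/a)$ preserves differential algebraicity and satisfies $(aD+bI)S=SD$. So $S(V)$ has the required properties.

\smallskip
(b) Let $u\ne0$ be differentially algebraic. For large $d$, the functions $u'/u,\dots,u^{(d)}/u$ are algebraically dependent over $\C$. Hence $P(u,u',\dots,u^{(d)})=0$ for some non-zero homogeneous polynomial $P$ with constant coefficients. The entire solutions of this equation form a closed set, invariant under translations and under multiplication by scalars. This set contains the orbit of $u$. It is not all of $H(\C)$, since the derivatives of order at most $d$ at the origin can be prescribed freely.

\smallskip
(c) Put $T=\Phi(D)$ and suppose that $Lu=0$, where $L=\sum_{j=0}^dz^jP_j(D)\ne0$ and the $P_j$ are polynomials. For an operator $A$ on $H(\C)$, write $\Delta A=TA-AT$. For each $\Psi$ of exponential type we have $\Psi(D)z-z\Psi(D)=\Psi'(D)$, where $z$ stands for multiplication by $z$. So $\Delta(z^j\Psi(D))$ is a sum of operators $z^l\Psi_l(D)$ with $l<j$, and consequently $\Delta^{d+1}L=0$. Let $J\ge0$ be the largest integer with $\Delta^JL\ne0$.

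Left multiplication by $T$ is the sum of $\Delta$ and right multiplication by $T$, and these two maps commute. The binomial theorem gives
\[
0=T^{n+J}Lu=\sum_{j=0}^J\binom{n+J}j(\Delta^jL)\,T^{J-j}\,T^nu\qquad(n\ge0).
\]
Suppose that $T^{n_\nu}u\to w$ with $n_\nu\to\infty$. Dividing by $\binom{n_\nu+J}J$ and passing to the limit, we obtain $(\Delta^JL)w=0$. If $u$ were hypercyclic, every $w\in H(\C)$ would be such a limit, contrary to $\Delta^JL\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} S.~I. Ansari, \emph{Hypercyclic and cyclic vectors}, J. Funct. Anal. 128 (1995), 374--383.

\bibitem{Bi} G.~D. Birkhoff, \emph{D\'emonstration d'un th\'eor\`eme \'el\'ementaire sur les fonctions enti\`eres}, C. R. Acad. Sci. Paris 189 (1929), 473--475.

\bibitem{BR} C. Blair and L.~A. Rubel, \emph{A universal entire function}, Amer. Math. Monthly 90 (1983), 331--332.

\bibitem{Bos} M. Boshernitzan, \emph{Universal formulae and universal differential equations}, Ann. of Math. 124 (1986), 273--291.

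\bibitem{Bou} P.~S. Bourdon, \emph{Invariant manifolds of hypercyclic vectors}, Proc. Amer. Math. Soc. 118 (1993), 845--847.

\bibitem{BP} O. Bournez and A. Pouly, \emph{A universal ordinary differential equation}, Log. Methods Comput. Sci. 16 (2020), no.~1.

\bibitem{CHW} K.~C. Chan, J. Hofstad and D. Walmsley, \emph{Linear factorization of hypercyclic functions for differential operators}, arXiv:1912.02371.

\bibitem{GeS} R.~M. Gethner and J.~H. Shapiro, \emph{Universal vectors for operators on spaces of holomorphic functions}, Proc. Amer. Math. Soc. 100 (1987), 281--288.

\bibitem{GoS} G. Godefroy and J.~H. Shapiro, \emph{Operators with dense, invariant, cyclic vector manifolds}, J. Funct. Anal. 98 (1991), 229--269.

\bibitem{GE} K.-G. Grosse-Erdmann, \emph{On the universal functions of G.~R. MacLane}, Complex Variables Theory Appl. 15 (1990), 193--196.

\bibitem{Ha} W.~K. Hayman, \emph{A generalisation of Stirling's formula}, J. Reine Angew. Math. 196 (1956), 67--95.

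\bibitem{He} E. Hecke, \emph{Eine neue Art von Zetafunktionen und ihre Beziehungen zur Verteilung der Primzahlen II}, Math. Z. 6 (1920), 11--51.

\bibitem{Her} D.~A. Herrero, \emph{Limits of hypercyclic and supercyclic operators}, J. Funct. Anal. 99 (1991), 179--190.

\bibitem{Li} Yu.~V. Linnik, \emph{On the least prime in an arithmetic progression I, II}, Mat. Sbornik 15(57) (1944), 139--178 and 347--368.

\bibitem{Ma} G.~R. MacLane, \emph{Sequences of derivatives and normal families}, J. Analyse Math. 2 (1952), 72--87.

\bibitem{Os} A. Ostrowski, \emph{\"Uber Dirichletsche Reihen und algebraische Differentialgleichungen}, Math. Z. 8 (1920), 241--298.

\bibitem{Ri} I. Richards, \emph{On the gaps between numbers which are sums of two squares}, Adv. Math. 46 (1982), 1--2.

\bibitem{Ru1} L.~A. Rubel, \emph{A universal differential equation}, Bull. Amer. Math. Soc. 4 (1981), 345--349.

\bibitem{Ru2} L.~A. Rubel, \emph{Some research problems about algebraic differential equations}, Trans. Amer. Math. Soc. 280 (1983), 43--52.

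\bibitem{Ru3} L.~A. Rubel, \emph{Some research problems about algebraic differential equations II}, Illinois J. Math. 36 (1992), 659--680.

\bibitem{Sh} S.~A. Shkarin, \emph{On the growth of $D$-universal functions}, Moscow Univ. Math. Bull. 48 (1993), no.~6, 49--51.

\bibitem{Vo} S.~M. Voronin, \emph{A theorem on the ``universality'' of the Riemann zeta-function}, Izv. Akad. Nauk SSSR Ser. Mat. 39 (1975), 475--486.

\end{thebibliography}

\end{document}
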